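\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\newcommand{\kk}{\varkappa}
\newcommand{\vv}{\mathbf v}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\cY}{\mathcal Y}

\title[Structure constants of the modified regular representation]{Free fields and the structure constants of the modified regular representation of the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~Frenkel and M.~Zhu constructed a vertex operator algebra of rank $26$ on the modified regular representation of the Virasoro algebra and found its structure constants. We give a short proof of their full theorem, starting from the Fock space of Frenkel and Styrkas. The algebra structure comes from one quadratic equation for conformal weights. The constants come from a formula of Wick type for the correlation functions of the generating field. No hypergeometric functions, tensor categories or structure theory of Verma modules are used.
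\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The modified regular representation of the Virasoro algebra is a chiral analogue of the algebra of functions on $SL_2$. I.~Frenkel and Styrkas [FS] obtained it from its affine counterpart by quantum Drinfeld--Sokolov reduction and realized it in a Fock space. I.~Frenkel and M.~Zhu [FZ], adapting the method of [Z], rebuilt it from intertwining operators and determined all its structure constants. Their proof uses the singular vectors of Verma modules, Zhu bimodules, connection formulas for the hypergeometric function, and several inductions to establish locality. The algebra is now also called the chiral universal centralizer of $SL_2$ [A]. Its free field realizations were taken further in [BN] and [F]. Its existence can also be deduced by gluing [CKM] the braided tensor categories of [CJORY] and [Ko]; see the discussion in [MY]. We know of no derivation of the constants other than that of [FZ].

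The purpose of this paper is to prove the theorem of [FZ], constants included, by an elementary argument. Fix $\kk\in\mathbb C\setminus\mathbb Q$, let $\mathbb N=\{0,1,2,\dots\}$, and put
\begin{gather}
c=13-6\kk-6\kk^{-1},\qquad \bar c=13+6\kk+6\kk^{-1},\label{cc}\\
\Delta(y)=\frac{y(y+2)}{4\kk}-\frac y2,\qquad
\bar\Delta(y)=-\frac{y(y+2)}{4\kk}-\frac y2.\label{Delta}
\end{gather}
Let $L(h,c)$ be the irreducible Virasoro module of highest weight $h$ and central charge $c$. The theorem says that
\begin{equation}\label{W}
W=\bigoplus_{\lambda\in\mathbb N}W(\lambda),\qquad
W(\lambda)=L(\Delta(\lambda),c)\otimes L(\bar\Delta(\lambda),\bar c),
\end{equation}
is a vertex operator algebra of rank $26$ in which, for $x\otimes x'\in W(\lambda)$ and $u\otimes u'\in W(\mu)$,
\begin{equation}\label{Y}
Y(x\otimes x',z)(u\otimes u')=\sum_{\nu}X_{\lambda\mu}^\nu\,
\Phi_{\lambda\mu}^\nu(x,z)u\otimes\Psi_{\lambda\mu}^\nu(x',z)u'.
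\end{equation}
Here $\Phi_{\lambda\mu}^\nu$ and $\Psi_{\lambda\mu}^\nu$ are the normalized intertwining operators for the two Virasoro algebras. The sum runs over $\nu=\lambda+\mu-2\ell$ with $0\le\ell\le\min(\lambda,\mu)$, and
\begin{equation}\label{X}
X_{\lambda\mu}^\nu=\frac{\binom\lambda\ell\binom\mu\ell}{\binom{\lambda+\mu-\ell+1}{\ell}}
\prod_{j=\nu+2}^{\nu+\ell+1}\frac1{j^2-\kk^2}.
\end{equation}
For all other $\nu$ we set $X_{\lambda\mu}^\nu=0$. As in [FZ], the $\mathbb Z$-grading of a vertex operator algebra need not be bounded below or have finite-dimensional components.

Our starting point is the pair of commuting Virasoro fields found in [FS], which we verify again. Since they live in a vertex algebra, locality is automatic. The level two null vector relation of [BPZ], used only as a quadratic equation for weights, then exhibits $W$ as a subquotient of that vertex algebra. The main new point concerns the field $g(z)$ of the highest weight vector of $W(1)$. Its correlation functions are symmetric, translation invariant polynomials of degree at most two in each variable, and this determines them up to a scalar. For $n=\nu+2\ell$ we find
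\begin{equation}\label{wick}
\vv_\nu^*\bigl(g(z_1)\cdots g(z_n)\mathbf 1\bigr)=
\Bigl(\prod_{j=\nu+2}^{\nu+\ell+1}\frac1{j(j^2-\kk^2)}\Bigr)
\sum_{\pi}\prod_{\{i,k\}\in\pi}(z_i-z_k)^2,
\end{equation}
where $\vv_\nu^*$ is the coefficient of the highest weight vector of $W(\nu)$, and $\pi$ runs over the sets of $\ell$ disjoint pairs in $\{1,\dots,n\}$. Formula \eqref{X} is a specialization of \eqref{wick}, and the factors $\binom\lambda\ell\binom\mu\ell$ come from counting pairings. This answers the question, raised in the introduction of [FZ], of deriving \eqref{X} from the construction of [FS].

We take from the literature only the lattice construction and the formal properties of vertex algebras and intertwining operators [K], [FHL]. Section 2 sets up the Fock space. Section 3 proves a fusion rule for the generating field and constructs $W$. Section 4 establishes \eqref{wick} and ends with the main theorem. Two short identities needed there are proved in Section 5.

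\section{Fock space realization}

Since $\Delta(m)-\Delta(n)=(m-n)\bigl(\frac{m+n+2}{4\kk}-\frac12\bigr)$ and $\kk\notin\mathbb Q$, for integers $m,n$ we have
\begin{equation}\label{arith}
\Delta(m)-\Delta(n)\in\mathbb Z\iff m\in\{n,-n-2\},\qquad \Delta(-n-2)=\Delta(n)+n+1.
\end{equation}
The same holds for $\bar\Delta$. Note also that $\Delta(n)+\bar\Delta(n)=-n$.

Let $\mathfrak h$ have an orthogonal basis $a,b$ with $(a,a)=\frac1{2\kk}=-(b,b)$. The vector $p=a+b$ is isotropic. Consider the Heisenberg algebra $[\alpha_m,\beta_k]=m(\alpha,\beta)\delta_{m+k,0}$, where $\alpha,\beta\in\mathfrak h$. For $n\in\mathbb Z$, let $\Pi_n$ be its Fock module generated by a vector $\vv_n$ with $\alpha_0\vv_n=n(\alpha,p)\vv_n$ and $\alpha_m\vv_n=0$ for $m>0$. The lattice construction, applied to $\mathbb Zp$ (see [BDT]), makes $\Pi=\bigoplus_{n\in\mathbb Z}\Pi_n$ a vertex algebra with vacuum $\mathbf 1=\vv_0$ and
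\begin{gather*}
Y(\vv_n,z)=e^{np}\exp\Bigl(n\sum_{k>0}\frac{p_{-k}}kz^k\Bigr)\exp\Bigl(-n\sum_{k>0}\frac{p_k}kz^{-k}\Bigr),\\
Y(\alpha_{-1}u,z)={:}\alpha(z)Y(u,z){:}\,,\qquad \alpha(z)=\sum_m\alpha_mz^{-m-1}.
\end{gather*}
Here $e^{np}$ sends $\vv_m$ to $\vv_{m+n}$ and commutes with $\alpha_k$ for $k\ne0$. The fields $Y(\vv_n,z)$ commute with one another, and
\begin{equation}\label{heis}
[\alpha_m,Y(\vv_n,z)]=n(\alpha,p)z^mY(\vv_n,z).
\end{equation}

The vectors $t=(\kk a_{-1}^2+(\kk-1)a_{-2})\mathbf 1$ and $\bar t=(-\kk b_{-1}^2-(\kk+1)b_{-2})\mathbf 1$ give the usual commuting free field Virasoro actions $T_m,\bar T_m$, of central charges $c,\bar c$. Explicitly,
\[
T_m=\kk\sum_k{:}a_ka_{m-k}{:}-(\kk-1)(m+1)a_m .
\]
Here and below, the barred version of a formula is obtained by exchanging $a$ with $b$ and $\kk$ with $-\kk$. Each $\vv_n$ is a highest weight vector of weight $(\Delta(n),\bar\Delta(n))$ for these actions. The sum $t+\bar t$ is a conformal vector. Thus $D=T_{-1}+\bar T_{-1}$ is the translation operator, and $T_0+\bar T_0$ defines a $\mathbb Z$-grading, the \emph{degree}, with $\deg\vv_n=-n$.

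Following [FS], we deform $t$ and $\bar t$ without changing their sum:
\[
\omega=t+\kk^{-1}\vv_{-2},\qquad \bar\omega=\bar t-\kk^{-1}\vv_{-2}.
\]
If $Y(\vv_{-2},z)=\sum_mE_mz^{-m-2}$, then the modes of $\omega$ and $\bar\omega$ are
\[
L_m=T_m+\kk^{-1}E_m,\qquad \bar L_m=\bar T_m-\kk^{-1}E_m.
\]

\begin{lemma}[{[FS]}]\label{vir}
The operators $L_m$ and $\bar L_m$ define commuting Virasoro actions on $\Pi$ of central charges $c$ and $\bar c$.
\end{lemma}

\begin{proof}
Write $Y(T_{-1}\vv_{-2},z)=\sum_kA_kz^{-k-3}$, and define $\bar A_k$ likewise. Since $T_{-1}+\bar T_{-1}=D$, we have $A_k+\bar A_k=-(k+2)E_k$. Since $\Delta(-2)=\bar\Delta(-2)=1$, the commutator formula gives
\[
[T_m,E_n]=A_{m+n}+(m+1)E_{m+n},\qquad [\bar T_m,E_n]=\bar A_{m+n}+(m+1)E_{m+n}.
\]
Hence $[T_m,E_n]+[E_m,T_n]=(m-n)E_{m+n}$, the same is true for $\bar T$, and $[T_m,E_n]+[\bar T_n,E_m]=0$. Together with $[E_m,E_n]=0$, these are the required relations.
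\end{proof}

From now on, \emph{module} means a $\Vir_c\oplus\Vir_{\bar c}$-module, and $\Pi$ is a module through $L_m,\bar L_m$.

\begin{lemma}\label{hw}
Each $\vv_n$ is a highest weight vector of weight $(\Delta(n),\bar\Delta(n))$. Moreover,
\begin{gather}
L_{-1}\vv_n=na_{-1}\vv_n,\qquad \bar L_{-1}\vv_n=nb_{-1}\vv_n,\label{first}\\
L_{-1}\bar L_{-1}\vv_n=n^2a_{-1}b_{-1}\vv_n-n\kk^{-2}\vv_{n-2},\label{mixed}\\
\kk L_{-1}^2\vv_1=L_{-2}\vv_1,\qquad -\kk\bar L_{-1}^2\vv_1=\bar L_{-2}\vv_1.\label{null}
\end{gather}
\end{lemma}

\begin{proof}
We have $E_m\vv_n=0$ for $m\ge-1$ and $E_{-2}\vv_n=\vv_{n-2}$. This gives the first assertion and \eqref{first}. By \eqref{heis},
\[
E_{-1}a_{-1}\vv_n=\kk^{-1}\vv_{n-2}=-E_{-1}b_{-1}\vv_n,
\]
which gives \eqref{mixed}. Finally, $\kk L_{-1}^2\vv_1$ and $L_{-2}\vv_1$ both equal $\kk(a_{-1}^2+a_{-2})\vv_1+\kk^{-1}\vv_{-1}$, and the barred identity follows by symmetry.
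\end{proof}

As $E_m$ maps $\Pi_n$ to $\Pi_{n-2}$, the space $\Pi_{\le n}=\bigoplus_{m\le n}\Pi_m$ is a submodule. Its degrees are at least $-n$ and its homogeneous components are finite-dimensional. Hence $\Pi$ is the direct sum of the joint generalized eigenspaces of $L_0,\bar L_0$, which we call \emph{weight spaces}.

\begin{lemma}\label{weights}
Let $\nu\in\mathbb N$. The weight space of $\Pi$ of weight $(\Delta(\nu),\bar\Delta(\nu))$ is $\mathbb C\vv_\nu$. For integers $k>0$, the weights $(\Delta(\nu)-k,\bar\Delta(\nu))$ and $(\Delta(\nu),\bar\Delta(\nu)-k)$ do not occur.
\end{lemma}

\begin{proof}
In the basis of Fock monomials, $L_0$ and $\bar L_0$ are triangular with diagonal parts $T_0$ and $\bar T_0$. A monomial in $\Pi_n$ has $(T_0,\bar T_0)$-eigenvalue $(\Delta(n)+i,\bar\Delta(n)+j)$ with $i,j\in\mathbb N$, and $i=j=0$ only for $\vv_n$. Now apply \eqref{arith}.
\end{proof}

\begin{define}
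A \emph{covector} of weight $(h,\bar h)$ on a module is a linear functional $f$ such that $fL_0=hf$, $f\bar L_0=\bar hf$, and $fL_{-k}=f\bar L_{-k}=0$ for all $k>0$.
\end{define}

A covector vanishes on all weight spaces other than the one of its own weight. For $\nu\in\mathbb N$, let $\vv_\nu^*$ be the functional on $\Pi$ that equals $1$ on $\vv_\nu$ and vanishes on the other weight spaces. By Lemma \ref{weights}, it is a covector of weight $(\Delta(\nu),\bar\Delta(\nu))$.

\section{Fusion rules and the vertex algebra structure}

Let $M_1,M_2,M_3$ be modules. We call a lower truncated linear map $\cY(\cdot,z):M_1\otimes M_2\to M_3\{z\}$ \emph{covariant} if it satisfies
\begin{align}
[L_m,\cY(x,z)]&=\sum_{i\ge0}\binom{m+1}iz^{m+1-i}\cY(L_{i-1}x,z),\label{comm}\\
\cY(L_mx,z)&=\sum_{i\ge0}(-1)^i\binom{m+1}i\Bigl(z^iL_{m-i}\cY(x,z)+(-1)^mz^{m+1-i}\cY(x,z)L_{i-1}\Bigr)\label{iter}
\end{align}
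and their barred versions. These are the commutator and iterate formulas, so the map $Y$ of $\Pi$ is covariant. By \eqref{comm}, the coefficients of all the series $\cY(x,z)u$ span a submodule of $M_3$.

Given a covector $f$ of weight $(h,\bar h)$ on $M_3$, write $\langle x,u\rangle=f(\cY(x,z)u)$. If $x$ and $u$ have $L_0$-eigenvalues $h_x$ and $h_u$, then \eqref{comm} with $m=0$ and $m=-1$ gives
\begin{equation}\label{ward}
\langle L_{-1}x,u\rangle=(h-h_x-h_u)z^{-1}\langle x,u\rangle,\qquad
\langle x,L_{-1}u\rangle=-\langle L_{-1}x,u\rangle.
\end{equation}

The next lemma is the familiar three-point computation of [BPZ]. We state it with a weakened hypothesis on $u$, which holds in particular for highest weight vectors.

\begin{lemma}\label{fusion}
Let $M_1$ be generated by a highest weight vector $x_0$. Let $u\in M_2$ be an eigenvector of $(L_0,\bar L_0)$ with eigenvalue $(h',\bar h')$, such that $\langle M_1,L_ku\rangle=\langle M_1,\bar L_ku\rangle=0$ for all $k>0$.
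\begin{enumerate}
\item If $\langle x_0,u\rangle=0$, then $\langle M_1,u'\rangle=0$ for $u'=u$ and for every $u'$ obtained from $u$ by applying operators $L_{-k},\bar L_{-k}$ with $k>0$.
\item Suppose that $x_0=\vv_1\in\Pi$ and $\langle\vv_1,u\rangle\ne0$. If one of $h,h'$ equals $\Delta(n)$, then the other is $\Delta(n+1)$ or $\Delta(n-1)$. The same holds for $\bar h,\bar h'$ and $\bar\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in M_1$ be a weight vector and $m<0$. Apply $f$ to \eqref{iter} evaluated on $u$. The terms containing $L_{m-i}$ vanish, and so do the terms containing $L_{i-1}u$ with $i\ge2$. By \eqref{ward}, what remains is a multiple of $\langle x,u\rangle$. The same applies to $\bar L_m$, so $\langle M_1,u\rangle=0$ by induction. By \eqref{comm}, the space of all $u'$ with $\langle M_1,u'\rangle=0$ is stable under $L_{-k}$ and $\bar L_{-k}$.

(2) Put $\rho=h-h'-\Delta(1)$. From \eqref{ward} and \eqref{iter},
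\[
\langle L_{-1}^2\vv_1,u\rangle=\rho(\rho-1)z^{-2}\langle\vv_1,u\rangle,\qquad
\langle L_{-2}\vv_1,u\rangle=(h'-\rho)z^{-2}\langle\vv_1,u\rangle.
\]
So \eqref{null} gives $h'=\kk\rho(\rho-1)+\rho$. With $y=2\kk\rho$, this says that $h'=\Delta(y)$, and then $h=h'+\rho+\Delta(1)=\Delta(y+1)$. The claim follows because $\Delta(y_1)=\Delta(y_2)$ exactly when $y_1=y_2$ or $y_1+y_2=2\kk-2$.
\end{proof}

For $n\in\mathbb N$, let $V(n)\subset\Pi_{\le n}$ be the submodule generated by $\vv_n$, and put $V(-1)=0$. By \eqref{arith}, the $L_0$-eigenvalues on different $V(n)$ lie in different cosets of $\mathbb Z$. So the sum $V=\bigoplus_{n\in\mathbb N}V(n)$ is direct, and every submodule of $V$ is the sum of its intersections with the $V(n)$.

\begin{prop}\label{closed}
For $\mu\in\mathbb N$, the coefficients of $Y(V(1),z)V(\mu)$ lie in $V(\mu+1)\oplus V(\mu-1)$. Consequently, $V$ is the vertex subalgebra of $\Pi$ generated by $\omega$, $\bar\omega$ and $\vv_1$.
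\end{prop}

\begin{proof}
The coefficients span a submodule $M\subset\Pi_{\le\mu+1}$. Let $M'$ be its intersection with $V(\mu+1)\oplus V(\mu-1)$, and suppose that $M'\ne M$. The module $M/M'$ has a nonzero component of lowest degree, and this component is finite-dimensional. Take a common eigenvector of $L_0,\bar L_0$ in its dual and extend it by zero to the higher degrees. This gives a nonzero covector $f$ on $M$ with $f(M')=0$.

By Lemma \ref{fusion}(1), $f(Y(\vv_1,z)\vv_\mu)\ne0$. This is impossible for $\mu=0$, since $Y(\vv_1,z)\mathbf 1=e^{zD}\vv_1$ has coefficients in $V(1)$. So $\mu\ge1$. By Lemma \ref{fusion}(2), $f$ has weight $(\Delta(\mu+\sigma),\bar\Delta(\mu+\sigma'))$ with $\sigma,\sigma'\in\{\pm1\}$. The sum of these two numbers is a degree, hence an integer, so $\sigma=\sigma'$ by \eqref{arith}. By Lemma \ref{weights}, the corresponding weight space of $M$ is contained in $\mathbb C\vv_{\mu+\sigma}$, and therefore in $M'$. Thus $f=0$, a contradiction.

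It follows that $V$ is stable under the modes of $\omega$, $\bar\omega$ and $\vv_1$. These modes generate $V$ from $\mathbf 1$, because $\vv_{n+1}$ is the constant term of $Y(\vv_1,z)\vv_n$. This proves the second assertion.
\end{proof}

Let $J(n)$ be the maximal proper submodule of the highest weight module $V(n)$, so that $V(n)/J(n)\cong W(n)$. Then $J=\bigoplus_nJ(n)$ is the largest submodule of $V$ on which all the $\vv_\nu^*$ vanish. We do not need to know whether $J$ is zero.

\begin{prop}\label{ideal}
$J$ is an ideal of the vertex algebra $V$.
\end{prop}

\begin{proof}
We claim that $\vv_\nu^*(Y(V(1),z)J(\mu))=0$ for all $\mu,\nu\in\mathbb N$. If not, choose a weight vector $u\in J(\mu)$ of least degree such that $\vv_\nu^*(Y(V(1),z)u)\ne0$. By minimality, Lemma \ref{fusion} applies to $u$. Its two parts show that $u$ has weight $(\Delta(\nu+\sigma),\bar\Delta(\nu+\sigma'))$ with $\sigma,\sigma'\in\{\pm1\}$. This weight is congruent to $(\Delta(\mu),\bar\Delta(\mu))$ modulo $\mathbb Z^2$. Since $\nu\pm1>-\mu-2$, \eqref{arith} forces $\nu+\sigma=\nu+\sigma'=\mu$. Then $u$ is a nonzero multiple of $\vv_\mu$, which is not in $J(\mu)$. This proves the claim.

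The coefficients of $Y(V(1),z)J$ span a submodule of $V$, so by the claim they lie in $J$. Thus $J$ is stable under the modes of the generators of $V$, hence under all modes of $V$. It is also stable under $D=L_{-1}+\bar L_{-1}$, so it is an ideal.
\end{proof}

\begin{corollary}\label{voa}
The module $W\cong V/J$ is a vertex operator algebra of rank $26$ with Virasoro element $\omega+\bar\omega$.
\end{corollary}

We keep the symbols $\vv_n$ and $\vv_n^*$ for the induced vectors and covectors of $W$.

\section{Structure constants and vertex operators}

Write $g(z)=Y(\vv_1,z)=\sum_jg_jz^j$, so that $g_j$ raises the degree by $j-1$. For $n\ge1$, comparison of degrees gives $\vv_{n-1}^*(g(z)\vv_n)=\xi_nz^2$ for some constant $\xi_n$. This is the only matrix coefficient that has to be computed in the Fock space.

\begin{lemma}\label{xi}
For $n\ge1$, we have $\displaystyle\xi_n=\frac n{(n+1)\bigl((n+1)^2-\kk^2\bigr)}$.
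\end{lemma}

\begin{proof}
See Section 5.
\end{proof}

For $0\le2\ell\le n$, set
\[
P_{n,\ell}(z_1,\dots,z_n)=\sum_\pi\prod_{\{i,k\}\in\pi}(z_i-z_k)^2,
\]
where $\pi$ runs over the sets of $\ell$ disjoint pairs in $\{1,\dots,n\}$. In particular $P_{n,0}=1$.

\begin{lemma}\label{poly}
Let $n=\nu+2\ell$ with $\nu\ge0$ and $\ell\ge1$. Let $F(z_1,\dots,z_n)$ be a symmetric polynomial, homogeneous of degree $2\ell$ and invariant under simultaneous translation of the variables. If $F=Cz_n^2P_{n-1,\ell-1}+(\text{terms of degree}\le1\text{ in }z_n)$ for a constant $C$, then $F=\frac C{\nu+1}P_{n,\ell}$.
\end{lemma}

\begin{proof}
See Section 5.
\end{proof}

\begin{prop}\label{corr}
For $n,\nu\in\mathbb N$, put $F_n^\nu=\vv_\nu^*(g(z_1)\cdots g(z_n)\mathbf 1)$. Then $F_n^\nu=0$ unless $n=\nu+2\ell$ with $\ell\in\mathbb N$, and in that case
\[
F_n^\nu=P_{n,\ell}\prod_{j=\nu+2}^{\nu+\ell+1}\frac1{j(j^2-\kk^2)}.
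\]
\end{prop}

\begin{proof}
The vanishing follows from Proposition \ref{closed}. Let $n=\nu+2\ell$. We have
\begin{equation}\label{prod}
g(z_1)\cdots g(z_n)\mathbf 1=\exp\Bigl(\sum_{k>0}\frac{p_{-k}}k(z_1^k+\dots+z_n^k)\Bigr)\vv_n,
\end{equation}
and $\vv_\nu^*$ is supported in degree $-\nu$. So $F_n^\nu$ is a symmetric polynomial, homogeneous of degree $2\ell$, and it equals $1$ when $\ell=0$. It is translation invariant, because $[D,g(z)]=\partial_zg(z)$, $D\mathbf 1=0$ and $\vv_\nu^*D=0$.

Suppose that $u\in V(m)$ is homogeneous and $\vv_\nu^*(g_ju)\ne0$. Then $m=\nu\pm1$ by Proposition \ref{closed}, and
\[
-\nu-j+1=\deg u\ge-m\ge-\nu-1.
\]
Hence $j\le2$, and $j=2$ is possible only for $u\in\mathbb C\vv_{\nu+1}$. In other words, on $V$ we have $\vv_\nu^*g_j=0$ for $j>2$ and $\vv_\nu^*g_2=\xi_{\nu+1}\vv_{\nu+1}^*$. Moving $g(z_n)$ to the left, we obtain for $\ell\ge1$
\[
F_n^\nu=\xi_{\nu+1}z_n^2F_{n-1}^{\nu+1}+(\text{terms of degree}\le1\text{ in }z_n).
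\]
By Lemma \ref{xi}, $\xi_{\nu+1}/(\nu+1)$ is the factor with $j=\nu+2$ in the asserted product. The proposition now follows from Lemma \ref{poly} by induction on $\ell$.
\end{proof}

\begin{corollary}\label{three}
For all $\lambda,\mu,\nu\in\mathbb N$, we have $\vv_\nu^*(Y(\vv_\lambda,z)\vv_\mu)=X_{\lambda\mu}^\nu z^{\lambda+\mu-\nu}$.
\end{corollary}

\begin{proof}
Take $n=\lambda+\mu$, and set $\lambda$ of the variables equal to $z$ and the other $\mu$ equal to $0$. Then \eqref{prod} becomes $Y(\vv_\lambda,z)\vv_\mu$. A set $\pi$ contributes to $P_{n,\ell}$ only if each of its pairs joins the two groups of variables. Hence $P_{n,\ell}$ becomes $\ell!\binom\lambda\ell\binom\mu\ell z^{2\ell}$, which is zero if $\ell>\min(\lambda,\mu)$. Since $\prod_{j=\nu+2}^{\nu+\ell+1}j=\ell!\binom{\lambda+\mu-\ell+1}\ell$, we obtain \eqref{X}.
\end{proof}

It remains to pass from these matrix coefficients to the operators themselves.

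\begin{lemma}\label{unique}
A covariant map $\cY:W(\lambda)\otimes W(\mu)\to W(\nu)\{z\}$ with $\vv_\nu^*(\cY(\vv_\lambda,z)\vv_\mu)=0$ is zero. Likewise, an intertwining operator among irreducible highest weight modules of one Virasoro algebra is zero if its matrix coefficient on the three highest weight vectors is zero.
\end{lemma}

\begin{proof}
By Lemma \ref{fusion}(1), $\vv_\nu^*$ vanishes on the submodule spanned by the coefficients of $\cY$. Since $W(\nu)$ is irreducible, this submodule is zero. An intertwining operator satisfies \eqref{comm} and \eqref{iter}, so the same proof applies to it with the barred operators omitted.
\end{proof}

Write $\vv_n=w_n\otimes\bar w_n$ and $\vv_n^*=w_n^*\otimes\bar w_n^*$ in $W(n)$, where $w_n^*(w_n)=\bar w_n^*(\bar w_n)=1$. An intertwining operator $\Phi$ of type $\binom{L(\Delta(\nu),c)}{L(\Delta(\lambda),c)\;L(\Delta(\mu),c)}$ is \emph{normalized} if
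\[
w_\nu^*(\Phi(w_\lambda,z)w_\mu)=z^{\Delta(\nu)-\Delta(\lambda)-\Delta(\mu)},
\]
and similarly for the barred modules. This is the normalization of [FZ]. We can now prove the main theorem.

\begin{theorem}[{Frenkel--Zhu [FZ]}]\label{main}
Let $\kk\in\mathbb C\setminus\mathbb Q$, and let $c,\bar c,\Delta,\bar\Delta$ be given by \eqref{cc} and \eqref{Delta}. Whenever $|\lambda-\mu|\le\nu\le\lambda+\mu$ and $\nu\equiv\lambda+\mu\pmod2$, there are unique normalized intertwining operators $\Phi_{\lambda\mu}^\nu$ and $\Psi_{\lambda\mu}^\nu$ of types
\[
\binom{L(\Delta(\nu),c)}{L(\Delta(\lambda),c)\;\;L(\Delta(\mu),c)}\quad\text{and}\quad
\binom{L(\bar\Delta(\nu),\bar c)}{L(\bar\Delta(\lambda),\bar c)\;\;L(\bar\Delta(\mu),\bar c)}.
\]
The $\Vir_c\oplus\Vir_{\bar c}$-module $W$ of \eqref{W} is a vertex operator algebra of rank $26$, and its vertex operators are given by \eqref{Y} with the constants \eqref{X}.
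\end{theorem}

\begin{proof}
Give $W$ the structure of Corollary \ref{voa}. Let $Y_{\lambda\mu}^\nu$ be the component of $Y$ that maps $W(\lambda)\otimes W(\mu)$ to $W(\nu)((z))$. It is covariant. If $X_{\lambda\mu}^\nu=0$, it vanishes by Corollary \ref{three} and Lemma \ref{unique}.

Suppose that $X_{\lambda\mu}^\nu\ne0$, which happens exactly for the triples in the statement. Put $\rho=\Delta(\nu)-\Delta(\lambda)-\Delta(\mu)$ and define $\bar\rho$ likewise, so that $\rho+\bar\rho=\lambda+\mu-\nu$. Set
\[
\Phi(x,z)u=(X_{\lambda\mu}^\nu)^{-1}z^{-\bar\rho}\,(\mathrm{id}\otimes\bar w_\nu^*)\,
Y_{\lambda\mu}^\nu(x\otimes\bar w_\lambda,z)(u\otimes\bar w_\mu).
\]
The Virasoro vertex algebra generated by $\omega$ acts only on the first tensor factors. So $\Phi$ inherits the Jacobi identity, as well as lower truncation, from $Y$. Next,
\[
\partial_zY(x\otimes\bar w_\lambda,z)=Y(L_{-1}x\otimes\bar w_\lambda,z)+Y(x\otimes\bar L_{-1}\bar w_\lambda,z).
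\]
By the barred version of \eqref{comm} with $m=0$, as in \eqref{ward}, the last term contributes $\bar\rho z^{-1}\Phi(x,z)u$ to $\partial_z\Phi(x,z)u$. This cancels the contribution of the derivative of $z^{-\bar\rho}$, and so $\partial_z\Phi(x,z)=\Phi(L_{-1}x,z)$. Thus $\Phi$ is an intertwining operator. It is normalized by Corollary \ref{three}, and it is the only normalized one by Lemma \ref{unique}. Exchanging the two tensor factors gives $\Psi$.

Finally, $\Phi\otimes\Psi$ is covariant, since each of the defining identities involves only one tensor factor. Its matrix coefficient on the highest weight vectors is $z^{\lambda+\mu-\nu}$. By Corollary \ref{three} and Lemma \ref{unique}, $Y_{\lambda\mu}^\nu-X_{\lambda\mu}^\nu\,\Phi\otimes\Psi=0$.
\end{proof}

\section{Two identities}

\begin{proof}[Proof of Lemma \ref{xi}]
We work in $\Pi$, with the covector $f=\vv_{n-1}^*$. Put $r=\frac n{2\kk}$, so that $a_0\vv_n=r\vv_n$ and $b_0\vv_n=-r\vv_n$. Let $a^+(z)=\sum_{k>0}a_{-k}z^{k-1}$, and define $b^+(z)$ likewise. By the definition of normal ordering,
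\begin{align*}
Y(a_{-1}\vv_1,z)\vv_n&=(a^+(z)+r/z)\,g(z)\vv_n,\\
Y(b_{-1}\vv_1,z)\vv_n&=(b^+(z)-r/z)\,g(z)\vv_n,\\
Y(a_{-1}b_{-1}\vv_1,z)\vv_n&=(a^+(z)+r/z)(b^+(z)-r/z)\,g(z)\vv_n.
\end{align*}
Combining these with \eqref{first} and \eqref{mixed}, and treating $r/z$ as a scalar, we get
\begin{equation}\label{key}
Y\bigl((L_{-1}-r/z)(\bar L_{-1}+r/z)\vv_1,z\bigr)\vv_n=a^+(z)b^+(z)g(z)\vv_n-\kk^{-2}Y(\vv_{-1},z)\vv_n.
\end{equation}
Now apply $f$. We have $\Delta(n-1)-\Delta(1)-\Delta(n)-r=1-\frac{n+1}\kk$, and the barred version of this number is $1+\frac{n+1}\kk$. So by \eqref{ward} the left side of \eqref{key} gives the constant $\bigl(1-(n+1)^2\kk^{-2}\bigr)\xi_n$.

The right side of \eqref{key} is a power series with constant term $a_{-1}b_{-1}\vv_{n+1}-\kk^{-2}\vv_{n-1}$. Since $f(L_{-1}\bar L_{-1}\vv_{n+1})=0$, formula \eqref{mixed} shows that $f(a_{-1}b_{-1}\vv_{n+1})=\kk^{-2}/(n+1)$. Therefore
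\[
\Bigl(1-\frac{(n+1)^2}{\kk^2}\Bigr)\xi_n=\frac1{\kk^2}\Bigl(\frac1{n+1}-1\Bigr),
\]
which is the stated formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
The polynomial $P_{n,\ell}$ is symmetric, translation invariant, homogeneous of degree $2\ell$, and of degree two in $z_n$. A set $\pi$ contributes to the coefficient of $z_n^2$ when it consists of $\ell-1$ disjoint pairs in $\{1,\dots,n-1\}$ and a pair joining $n$ to one of the remaining $\nu+1$ indices. So this coefficient is $(\nu+1)P_{n-1,\ell-1}$.

It follows that $G=F-\frac C{\nu+1}P_{n,\ell}$ has degree at most one in $z_n$, and by symmetry in every variable. Hence $G$ is a multiple of the elementary symmetric polynomial of degree $2\ell$. Translation invariance gives $G(1,\dots,1)=G(0,\dots,0)=0$, so $G=0$.
\end{proof}

Lemma \ref{poly} is classical in substance. Through Hermite reciprocity, it reflects the fact that the covariants of a binary quadratic form are generated by the form and its discriminant.

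\begin{thebibliography}{CJORY}

\bibitem[A]{A} T. Arakawa, \emph{Chiral algebras of class $\mathcal S$ and Moore--Tachikawa varieties}, arXiv:1811.01577.

\bibitem[BN]{BN} C. Beem, S. Nair, \emph{Free field realisation and the chiral universal centraliser}, arXiv:2208.09343.

\bibitem[BPZ]{BPZ} A. Belavin, A. Polyakov, A. Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nuclear Phys. B 241 (1984), 333--380.

\bibitem[BDT]{BDT} S. Berman, C. Dong, S. Tan, \emph{Representations of a class of lattice type vertex algebras}, J. Pure Appl. Algebra 176 (2002), 27--47.

\bibitem[CJORY]{CJORY} T. Creutzig, C. Jiang, F. Orosz Hunziker, D. Ridout, J. Yang, \emph{Tensor categories arising from the Virasoro algebra}, Adv. Math. 380 (2021), 107601.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade, R. McRae, \emph{Gluing vertex algebras}, Adv. Math. 396 (2022), 108174.

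\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang, J. Lepowsky, \emph{On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. 104 (1993), no. 494.

\bibitem[FS]{FS} I. Frenkel, K. Styrkas, \emph{Modified regular representations of affine and Virasoro algebras, VOA structure and semi-infinite cohomology}, Adv. Math. 206 (2006), 57--111; arXiv:math/0409117.

\bibitem[FZ]{FZ} I. Frenkel, M. Zhu, \emph{Vertex operator algebras associated to modified regular representations of the Virasoro algebra}, arXiv:1012.5443.

\bibitem[F]{F} S. Furihata, \emph{On the Beem--Nair conjecture}, arXiv:2306.01962.

\bibitem[K]{K} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed., University Lecture Series 10, Amer. Math. Soc., 1998.

\bibitem[Ko]{Ko} S. Koshida, \emph{Module categories of the generic Virasoro VOA and quantum groups}, SIGMA 21 (2025), 039; arXiv:2207.12969.

\bibitem[MY]{MY} R. McRae, J. Yang, \emph{An $\mathfrak{sl}_2$-type tensor category for the Virasoro algebra at central charge $25$ and applications}, arXiv:2202.07351.

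\bibitem[Z]{Z} M. Zhu, \emph{Vertex operator algebras associated to modified regular representations of affine Lie algebras}, Adv. Math. 219 (2008), 1513--1547.

\end{thebibliography}

\end{document}
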